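\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Span{\operatorname{Span}}
\def\Res{\operatorname*{Res}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\hp{{\mathfrak h}^{\perp}}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\V{\mathcal V}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Totally Geodesic Subalgebras of Filiform Algebras]{Totally Geodesic Subalgebras of Arbitrary Filiform Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give sharp bounds, in terms of the associated graded algebra, for the dimension of a totally geodesic subalgebra of an arbitrary $n$-dimensional filiform Lie algebra. The bounds known for $\N$-graded algebras persist, except in one family, where $\lfloor n/2\rfloor$ rises to $n-5$. We also show that a totally geodesic subalgebra of codimension $c$ forces the second derived algebra to have dimension less than $14c$.
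\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a real Lie algebra of dimension $n$ with an inner product. A subalgebra $\h$, with orthogonal complement $\hp$, is called \emph{totally geodesic} when
\begin{equation}\label{E:tg}
\<[X,Y],Z\>+\<[X,Z],Y\>=0\quad\text{for all } X\in\hp,\ Y,Z\in\h .
\end{equation}
Equivalently, $\h$ is tangent to a totally geodesic subgroup for the associated left-invariant metric.

A nilpotent Lie algebra of dimension $n\ge3$ is \emph{filiform} if $\ad^{n-2}(X)\ne0$ for some $X$. Kerr and Payne \cite{KP} showed that proper totally geodesic subalgebras of the standard filiform algebra $\m_0(n)$, with its standard inner product, have dimension at most $n/2$. Cairns, Hini\'c Gali\'c and Nikolayevsky allowed the inner product to vary. In \cite{CHN1} they proved that codimension one never occurs in a filiform algebra, and that codimension two occurs only in $\m_0(n)$. In \cite{CHN2} they found the largest dimension for each $\N$-graded filiform algebra: it is $n-2$ for $\m_0(n)$, it is $n-4$ for $\m_{0,1}(n)$, and it is $\lfloor n/2\rfloor$ for the rest. (The names of the algebras are explained in Section~\ref{S:back}.)

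In each dimension $n\ge12$ at most five filiform algebras are $\N$-graded. Here we remove the grading hypothesis. Every filiform algebra has a natural chain of ideals $\g=\g_1\supset\g_2\supset\dots\supset\g_n$, in which $\g_i$ has codimension $i-1$, $\g_3$ is the derived algebra and $\g_n$ is the center. We put $\g_i=0$ for $i>n$.

\begin{Definition}
A filiform algebra $\g$ is \emph{regular} if $[\g_i,\g_j]\subset\g_{i+j}$ for all $i,j$, and \emph{irregular} otherwise. The \emph{type} of a regular algebra is the isomorphism class of the $\N$-graded filiform algebra $\bigoplus_i\g_i/\g_{i+1}$.
\end{Definition}

\begin{theorem}\label{T:main}
Let $\g$ be a filiform Lie algebra of dimension $n$, with any inner product, and let $\h$ be a proper totally geodesic subalgebra.
\begin{enumerate}[\rm (a)]
\item If $\g$ has type $\m_0(n)$, then $\dim(\h)\le n-2$.
\item If $\g$ is irregular, then $\dim(\h)\le n-3$.
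\item If $\g$ has type $\m_{0,1}(n)$, then $\dim(\h)\le n-4$.
\item If $\g$ has type $\m_2(n)$, then $\dim(\h)\le\max(n-5,\lfloor n/2\rfloor)$.
\item If $\g$ has any other type, then $\dim(\h)\le\lfloor n/2\rfloor$.
\end{enumerate}
Equality occurs for some algebra of every type, and for some irregular algebra in every even dimension $n\ge6$.
\end{theorem}

Part (a) and the inequality in (b) restate the results of \cite{CHN1}. Parts (c) and (e) extend the bounds of \cite{CHN2} to non-graded algebras. Part (d) shows that the remaining bound of \cite{CHN2}, the one for $\m_2(n)$, does not extend once $n\ge11$.

The bound in (a) says little about most algebras of type $\m_0(n)$. Our second theorem applies to each algebra individually, and its constants do not depend on $n$.

\begin{theorem}\label{T:codim}
Let $\g$ be a filiform Lie algebra of dimension $n$.
\begin{enumerate}[\rm (a)]
\item If, for some inner product, $\h$ is a totally geodesic subalgebra of codimension $c\ge1$, then the ideal $[\g_3,\g_{7c}]$ lies in $\h$. Its dimension is at most one if $\g$ is regular, and at most two otherwise. Consequently $\dim[\g_3,\g_3]<14c$.
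\item If $[\g_2,\g_k]\subset\g_n$ for some $k\ge2$, then for some inner product $\g$ has a proper totally geodesic subalgebra of codimension at most $2k$.
\end{enumerate}
\end{theorem}

Thus, if $\g$ is regular and $k_i$ is the least $k\ge2$ for which $[\g_i,\g_k]$ is central, the least possible codimension lies between $k_3/7$ and $2k_2$. Neither part remains true with the ideal $\g_2$ or $\g_3$ of the other, whatever the constants (Remark~\ref{R:sharp}). We do not determine the exact least codimension for every individual algebra, and we do not claim that the constant $7$ is optimal.

Sections~\ref{S:back} and~\ref{S:prel} contain the results we quote and some lemmas on degrees. The examples are constructed in Section~\ref{S:ex}. The upper bounds of Theorem~\ref{T:main} are proved in Section~\ref{S:seq} for the infinite sequences of types, and in Section~\ref{S:exc} for the exceptional types. Section~\ref{S:codim} proves Theorem~\ref{T:codim}(a).

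\section{Background}\label{S:back}

The structure theory of filiform algebras begins with Vergne's normal form, a proof of which is also given in \cite{CHN1}.

\begin{theorem}[\cite{Ve}]\label{T:Ve}
A filiform Lie algebra has a basis $X_1,\dots,X_n$ with the following properties, where $X_i=0$ for $i>n$ and $\g_k=\Span(X_k,\dots,X_n)$:
\begin{gather*}
[X_1,X_i]=X_{i+1}\quad(i\ge2),\qquad [X_i,X_j]\in\g_{i+j}\quad(i+j\ne n+1),\\
[X_i,X_{n+1-i}]=(-1)^i\varepsilon X_n\quad(2\le i\le n-1).
\end{gather*}
The constant $\varepsilon$ is zero if $n$ is odd.
\end{theorem}

We fix such a basis, taking $\varepsilon=0$ when $n=4$, as we may. For $n\ge5$ the ideals $\g_i$ are canonical: those with $i\ge3$ form the lower central series, and $\g_2=\{X:[X,\g_3]\subset\g_5\}$. The algebra is regular exactly when $\varepsilon=0$, and the quotients $\g/\g_k$ with $4\le k\le n$ are always regular. For even $n\ge6$, let $Q_n$ be the irregular algebra with $\varepsilon=1$ and $[X_i,X_j]=0$ for $i,j\ge2$, $i+j\ne n+1$.

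For regular $\g$, define $a_{ij}$ by $[X_i,X_j]\equiv a_{ij}X_{i+j} \pmod{\g_{i+j+1}}$, with $a_{ij}=0$ if $i+j>n$. These are the structure constants of the type of $\g$. We call $(i,j)$ a \emph{vanishing pair} if $2\le i<j$, $i+j\le n$ and $a_{ij}=0$, and we write $z_m$ for the number of vanishing pairs with sum $m$. Since the ideals $\g_i$ are canonical, the vanishing pairs depend only on the type.

The possible types were listed by Millionshchikov, who also used the passage from $\g$ to its type. Full presentations are in \cite[Tables 1 and 2]{CHN2}. We need only the following information.

\begin{theorem}[\cite{Mi}]\label{T:Mi}
Every $\N$-graded filiform Lie algebra is isomorphic to an algebra of Table~\ref{Tab:1}, or to an algebra $\g_{n,\alpha}$ with $7\le n\le11$ and $\alpha\in\R$. Here $\alpha\ne-2$ if $n\le9$, $\alpha\ne-\frac52$ if $n\ge9$, and $\alpha\ne-1,-3$ if $n=11$. The vanishing pairs of $\g_{n,\alpha}$ are the pairs of Table~\ref{Tab:2} whose sum is at most $n$.
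\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l}\hline
\textbf{algebra}&\textbf{dimension}&\textbf{$a_{ij}$ for $2\le i<j$, $i+j\le n$}\\\hline
$\m_0(n)$&$n\ge3$&all zero\\
$\m_2(n)$&$n\ge5$&$a_{2j}=1$, the others zero\\
$\V_n$&$n\ge12$&all nonzero\\
$\m_{0,1}(n)$&$n\ge7$ odd&nonzero exactly when $i+j=n$\\
$\m_{0,2}(n)$&$n\ge8$ even&nonzero exactly when $i+j\ge n-1$\\
$\m_{0,3}(n)$&$n\ge9$ odd&nonzero exactly when $i+j\ge n-2$\\
&&and $(i,j)\ne(2,n-2)$\\\hline
\end{tabular}
\vspace{1mm}\caption{The infinite sequences of types}\label{Tab:1}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l||c|l}\hline
$\alpha$&\textbf{vanishing pairs}&$\alpha$&\textbf{vanishing pairs}\\\hline
$-2$&$(2,3),(2,4),(2,7)$&$\alpha_1$&$(2,9)$\\
$-1$&$(2,5),(3,6),(2,8)$&$\alpha_2$&$(3,8)$\\
$0$&$(2,6)$&$-1/4$&$(5,6)$\\
$1/2$&$(2,7),(2,8),(3,7)$&other&none\\\hline
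\end{tabular}
\vspace{1mm}\caption{The exceptional types; $\alpha_1\approx-1.59$ and $\alpha_2\approx1.53$ are the real roots of $2\alpha^3+2\alpha^2+3$ and $4\alpha^3+8\alpha^2-8\alpha-21$}\label{Tab:2}
\end{table}

The inequalities in Theorem~\ref{T:main}(a),(b) are contained in the next result.

\begin{theorem}[{\cite[Proposition 1.13, Theorems 1.17 and 1.18]{CHN1}}]\label{T:c2}
A filiform algebra has no totally geodesic subalgebra of codimension one. It has one of codimension two, for some inner product, if and only if it is isomorphic to $\m_0(n)$.
\end{theorem}

In Section~\ref{S:codim} we also use a theorem of Wolf and Wilson.

\begin{theorem}[\cite{Wo,Wi}]\label{T:WW}
On a simply connected nilpotent Lie group with a left-invariant Riemannian metric, every isometry that fixes the identity is an automorphism.
\end{theorem}

\section{Preliminaries}\label{S:prel}

Let $\h$ be a totally geodesic subalgebra of $\g$, and let $\pi$ and $\pi_\perp$ be the orthogonal projections to $\h$ and $\hp$. We say that an ideal $\mathfrak i$ \emph{splits} if $\mathfrak i=(\mathfrak i\cap\h)\oplus(\mathfrak i\cap\hp)$.

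\begin{lemma}[{\cite[Lemma 3.5]{CHN2}}]\label{L:split}
Let $\g$ be nilpotent.
\begin{enumerate}[\rm (a)]
\item The projection $\pi$ maps the center of $\g$ into the center of $\h$.
\item If $\mathfrak i$ splits, then the image of $\h$ in $\g/\mathfrak i$ is totally geodesic for the inner product obtained by identifying $\g/\mathfrak i$ with $\mathfrak i^\perp$.
\end{enumerate}
\end{lemma}

Now let $\g$ be filiform. The \emph{degree} of a nonzero $Y\in\g$ is the largest $k$ with $Y\in\g_k$. The next lemma is essentially \cite[Lemma 4.6]{CHN1}.

\begin{lemma}\label{L:g2}
If $\g$ is regular, $\h\ne\g$ and $\dim(\h)\ge2$, then $\h\subset\g_2$.
\end{lemma}

\begin{proof}
Suppose that $Y\in\h$ has degree one. Then $\ad(Y)$ has a single Jordan block on $\g_2$, so $\h=\R Y\oplus\g_k$ with $3\le k\le n$. Thus $\h$ is an ideal of $\R Y\oplus\g_{k-1}$. Take $X\ne0$ in this algebra, orthogonal to $\h$. On $\h$, the operator $\ad(X)$ is skew-symmetric and nilpotent, hence zero. But $[Y,X]$ has degree $k$.
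\end{proof}

In the rest of this section, and in Sections~\ref{S:seq} and~\ref{S:exc}, we therefore assume that $\g$ is regular and $\h\subset\g_2$. Following \cite{CHN2}, we use an orthonormal basis $E_1,\dots,E_n$ in which $E_i$ has degree $i$. Then $\hp=\R E_1\oplus\p$, where $\p=\hp\cap\g_2$. Let $S$ and $T$ be the sets of degrees of the nonzero elements of $\h$ and of $\p$, and put $d=\dim(\h)$. So $|S|=d$ and $|T|=n-1-d$. Passing to the quotient by a split ideal $\g_k$ replaces $S$ by $S\cap[2,k-1]$.

The following lemma adapts and extends the degree arguments of \cite[Section 3]{CHN2}.

\begin{lemma}\label{L:deg}
{\ }
\begin{enumerate}[\rm (a)]
\item If $i,j\in S$ and $a_{ij}\ne0$, then $i+j\in S$.
\item If $4\le m\le n$ and $m\notin S$, then $|S\cap[2,m-2]|\le\lfloor m/2\rfloor-1+z_m$. In the case of equality, $S$ contains both members of each vanishing pair with sum $m$, exactly one member of every other pair $2\le i<j$ with sum $m$, and $m/2$ if $m$ is even.
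\item For $2\le i<n$, the vectors $E_i,E_{i+1}$ do not both lie in $\h$. Hence $n-1$ and $n$ do not both lie in $S$, and if $2\notin T$, then $E_2\in\h$ and $3\in T$.
\item Let $m\in S$, where either $m\ge n-1$, or $m=n-2$ and $n\in S$. Then $E_m\in\h$ and $[\p,\h]\perp E_m$. Hence, if $j\in S$ and $a_{m-j,j}\ne0$, then $m-j\notin T$.
\item If $n$ is odd, $z_n=0$ and $n\in S$, then $\g_{n-1}$ splits and $d$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
When $a_{ij}\ne0$, the bracket of elements of degrees $i$ and $j$ has degree $i+j$. This gives (a), and (b) follows by counting.

(c) We have $\<[E_1,E_i],E_{i+1}\>\ne0=\<[E_1,E_{i+1}],E_i\>$, so the first claim follows from \eqref{E:tg}. If $n-1,n\in S$, then $E_{n-1},E_n\in\h$. If $2\notin T$, then $E_2\in\h$, and if also $3\notin T$, then $E_3\in\h$.

(d) If $m=n$, then clearly $E_m\in\h$. In the other cases $\h$ contains a vector $Y=E_m+\lambda E_{m+1}$, and $\<[E_1,Y],Y\>=0$ gives $\lambda=0$. By \eqref{E:tg}, it remains to see that $[\p,E_m]=0$. For $m\ge n-1$ this follows from regularity. For $m=n-2$, the space $[\p,E_m]$ lies in $\g_n$, and it is orthogonal to $E_n$ by the case $m=n$.

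(e) On $\g_2$, the form $\omega=\<[\cdot,\cdot],E_n\>$ has kernel $\g_{n-1}$, since its matrix on $X_2,\dots,X_{n-2}$ is anti-triangular with nonzero antidiagonal entries. By (d), $\omega(\p,\h)=0$. So the kernel is the sum of the kernels of $\omega|_\p$ and $\omega|_\h$. The latter is $\h\cap\g_{n-1}$, which has dimension one by (c).
\end{proof}

From (b) and (c) we obtain
\begin{equation}\label{E:count}
d\le\begin{cases}\lfloor n/2\rfloor+z_n&\text{if } n\notin S,\\ \lfloor (n+1)/2\rfloor+z_{n-1}&\text{if } n\in S.\end{cases}
\end{equation}

The next proof uses a pencil of skew-symmetric forms of corank one, as does the treatment of $\m_{0,3}(n)$ in \cite{CHN2}. Working over $\C$ removes the need to compute the kernels, and with it the need for a grading.

\begin{lemma}\label{L:pencil}
Let $n\ge7$ be odd, and suppose that $(2,n-2)$ is the unique vanishing pair with sum at least $n-2$. Then $d\le(n-1)/2$.
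\end{lemma}

\begin{proof}
Suppose that $d\ge(n+1)/2$. One of $n-1,n$ is missing from $S$. Pairing degrees with that sum gives $|S\cap[2,n-3]|\le(n-3)/2$. Hence $\h\cap\g_{n-2}$ has dimension two, and the image $V_1$ of $\h$ in $V=\g_2/\g_{n-2}$ has dimension $(n-3)/2$. In particular $0\ne V_1\ne V$. Choose a complement $V_2$ to $V_1$ inside the image of $\p$.

As $a_{2,n-2}=0$, the ideal $\g_{n-2}$ is central in $\g_2$. So each nonzero $Z\in(\h\cap\g_{n-2})\otimes\C$ defines a complex bilinear form $\omega_Z=\<[\cdot,\cdot],Z\>$ on $V\otimes\C$, and $\omega_Z(V_1,V_2)=0$ by \eqref{E:tg}. Let $m\ge n-2$ be the largest index with $\<X_m,Z\>\ne0$. Then $\omega_Z(X_i,X_j)$ vanishes for $i+j>m$, and equals $a_{ij}\<X_m,Z\>$ for $i+j=m$. For each of the three values of $m$, there are $n-5$ indices $i\in[2,m-2]$ with $a_{i,m-i}\ne0$, and they give a nonsingular anti-triangular submatrix. Since $\dim(V)=n-4$, every $\omega_Z$ has corank one.

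One of $V_1,V_2$ has odd dimension, and every $\omega_Z$ is degenerate on it. On the other, the Pfaffian of $\omega_Z$ is a homogeneous polynomial of positive degree in $Z\in\C^2$, so it vanishes at some $Z\ne0$. For this $Z$ the corank exceeds one, a contradiction.
\end{proof}

\section{Examples}\label{S:ex}

We begin with Theorem~\ref{T:codim}(b). If $2k>n$, the center of $\g$ will do, so we may assume that $2k\le n$. The theorem below generalises the examples given for $\m_0(n)$ and $Q_6$ in \cite{CHN1}, and for $\m_{0,1}(n)$ in \cite{CHN2}.

\begin{theorem}\label{T:heis}
Let $\g$ be filiform, with $[\g_2,\g_k]\subset\g_n$ and $4\le2k\le n$. For some inner product, $\g$ has a totally geodesic subalgebra of codimension $2k-1$ or $2k$. If $\g$ is irregular, codimension $2k-1$ occurs.
\end{theorem}

\begin{proof}
Put $N=\ad(X_1)$. We look for a subalgebra $\h\subset\g_2$ and a complement $\p$ to it in $\g_2$ such that $[\h,\p]=0$, and such that the operator $A$ on $\h$, given by $N$ followed by projection along $\p$, is semisimple with imaginary eigenvalues. Then $A$ is skew-symmetric for some inner product on $\h$, and \eqref{E:tg} holds for any extension of it with $\hp=\R X_1\oplus\p$.

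Call a real monic polynomial \emph{admissible} if its roots are simple and lie on the imaginary axis. There are such polynomials of every degree $e\ge0$. If $\chi$ is one, and $X\in\g_2$ satisfies $N^eX\ne0$, put $U(X,\chi)=\Span(X,NX,\dots,N^{e-1}X)$. Modulo the vector $\chi(N)X$, the operator $N$ acts on $U(X,\chi)$ by the companion matrix of $\chi$, which is semisimple with imaginary eigenvalues.

For $i\ge2$ and $j\ge k$ we have $N[X_i,X_j]=0$, that is, $[X_{i+1},X_j]=-[X_i,X_{j+1}]$. So there are constants $\mu_r$ with
\[
[X_i,X_j]=(-1)^i\mu_{i+j}X_n\qquad(i\ge2,\ j\ge k).
\]
Taking $i=j$ shows that $\mu_r=0$ for even $r\ge2k$.

Suppose that $\mu_r=0$ for all $r>2k$. Then $\g_{2k-1}$ is central in $\g_2$. We take $\h=U(X_{2k-1},\chi)$, with $\chi$ admissible of degree $n-2k+1$, and any complement $\p$ containing $\chi(N)X_{2k-1}$.

Otherwise, let $s$ be the largest index with $\mu_s\ne0$. Then $s=2k+2l-1$ with $l\ge1$, and $s\le n+1$, with equality if $\g$ is irregular. The polynomials
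\[
w(t)=\sum_{r=0}^{2l-1}\frac{\mu_{s-r}}{\mu_s}\,t^r,\qquad h(t)=\prod_{r=1}^{l-1}(t^2+r^2)
\]
are even, with positive constant terms. Write $\{F\}$ for the coefficient of $t^{2l-1}$ in a power series $F$. For all power series $F,G$,
\[
[F(N)X_k,G(N)X_k]=(-1)^k\mu_s\{w(t)F(-t)G(t)\}X_n .
\]
Let $u$ be the even power series $(hw)^{-1/2}$, and put $X=u(N)X_k$. Then
\[
[F(N)X,G(N)X]=(-1)^k\mu_s\{F(-t)G(t)/h(t)\}X_n .
\]
Let $U=U(X,h)$ and $P=h(N)X$. Since $\{G\}=\{tG\}=0$ for polynomials $G$ of degree at most $2l-3$, both $P$ and $NP$ commute with $U$. On
\[
U\oplus\Span(P,NP)=\Span(X,NX,\dots,N^{2l-1}X),
\]
the bracket is a nondegenerate form with values in $\g_n$, as its matrix is anti-triangular with nonzero antidiagonal entries. So it is nondegenerate on $U$. Because $[\g_2,U]\subset\g_n$, it follows that $\g_2=U\oplus C$, where $C$ is the centraliser of $U$ in $\g_2$. The ideal $\g_{s-1}$ is central in $\g_2$, and $C\supset\R P\oplus\g_{s-1}$.

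If $s\le n$, choose an admissible $\chi$ of degree $n-s$, and put $U'=U(X_{s-1},\chi)$ and $P'=\chi(N)X_{s-1}$. If $s=n+1$, put $U'=0$ and $P'=0$. In both cases $\g_{s-1}=U'\oplus\R P'\oplus\g_n$. Set $\h=U\oplus U'\oplus\g_n$, and let $\p$ be a complement to $U'\oplus\g_n$ in $C$ that contains $P$ and $P'$. Then $\h$ is a subalgebra, $[\h,\p]=0$, and $A$ is a direct sum of companion matrices of admissible polynomials. The codimension of $\h$ is $2k$ if $s\le n$, and $2k-1$ if $s=n+1$.
\end{proof}

In our second example, $\h$ is abelian and two elements of $\hp$ induce skew-symmetric operators on it.

\begin{theorem}\label{T:five}
For each $n\ge6$ there is a filiform algebra of type $\m_2(n)$ which, for some inner product, has a totally geodesic subalgebra of dimension $n-5$.
\end{theorem}

\begin{proof}
Put $m=n-2$. In the ring $R=\R[t]/((t-1)^m)$, where $t$ is invertible, let
\[
x=\frac{t^2-1}{t},\qquad y=\frac{(t^2-1)^2}{t}.
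\]
Define a Lie algebra $\g=\R X_1\oplus\R X_2\oplus R$ by $[R,R]=0$ and
\[
[X_1,X_2]=1\in R,\qquad [X_1,F]=xF,\qquad [X_2,F]=yF\qquad(F\in R).
\]
The Jacobi identity holds because $R$ is commutative. The function $x$ has a simple zero at $t=1$, so the vectors $X_{i+3}=x^i$, $0\le i<m$, form a basis of $R$. As $y=tx^2\equiv x^2\pmod{x^3}$, the algebra $\g$ has type $\m_2(n)$.

Let $\h\subset R$ consist of the polynomials of degree at most $m-4$, so that $\dim(\h)=n-5$. For $F\in R$ and $G\in\h$, the number
\[
\beta(F,G)=\Res_{t=1}\frac{t^2F(t)G(-t)}{(1-t^2)^m}
\]
does not depend on the representative of $F$. Each element of $\h+x\h+y\h$ has a representative $F$ for which $t^2F$ is a polynomial of degree at most $m+1$. For such $F$, the function above is $O(t^{-3})$ at infinity, and its only possible poles are $\pm1$. The residue theorem in the right half-plane gives
\[
\beta(F,G)=\frac1{2\pi}\int_{-\infty}^{\infty}F(is)\,G(-is)\,\frac{s^2\,ds}{(1+s^2)^m}.
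\]
Hence $\beta$ is symmetric and positive definite on $\h$. Moreover, $\beta(xG,G)=\beta(yG,G)=0$ for $G\in\h$, because $x$ and $y$ are odd functions of $t$.

Extend $\beta|_{\h\times\h}$ to an inner product on $\g$ with
\[
\hp=\R X_1\oplus\R X_2\oplus\{F\in R:\beta(F,\h)=0\}.
\]
Then $\<F,G\>=\beta(F,G)$ for $F\in R$ and $G\in\h$. So \eqref{E:tg} holds for $X=X_1,X_2$ by polarisation, and it holds trivially for $X\in R$.
\end{proof}

\begin{remark}\label{R:attain}
This establishes the last assertion of Theorem~\ref{T:main}. For (a), use Theorem~\ref{T:c2}. For (b) and (c), apply Theorem~\ref{T:heis} with $k=2$ to $Q_n$ and to $\m_{0,1}(n)$. The value $n-5$ in (d) comes from Theorem~\ref{T:five}. Finally, in an $\N$-graded filiform algebra with an orthonormal homogeneous basis, $\Span(X_2,X_4,\dots)$ is totally geodesic of dimension $\lfloor n/2\rfloor$ \cite{KP,CHN2}.
\end{remark}

\section{Algebras of the types in Table \ref{Tab:1}}\label{S:seq}

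Type $\m_0(n)$ is covered by Theorem~\ref{T:c2}. For the other types we use the notation of Section~\ref{S:prel}.

\begin{theorem}\label{T:m2}
If $\g$ has type $\m_2(n)$, then $d\le\max(n-5,\lfloor n/2\rfloor)$.
\end{theorem}

\begin{proof}
\emph{Case $2\in S$.} We show that $d\le n/2$. If $i\in S$ and $3\le i\le n-2$, then $i+2\in S$. By Lemma~\ref{L:deg}(c), all elements of $S\setminus\{2\}$ therefore have the same parity. So $d\le n/2$, unless $n$ is odd and $S=\{2,3,5,\dots,n\}$. We exclude this set by induction on $n$.

For $n=5$, Lemma~\ref{L:deg}(d) gives $2,3\notin T$, contrary to Lemma~\ref{L:deg}(c). For $n\ge7$, we have $E_n,E_{n-2}\in\h$, and the image of $\h$ in $\g/\g_n$ has center $\R E_{n-2}$. By Lemma~\ref{L:split}, the projection of $E_{n-1}$ to this image is a multiple of $E_{n-2}$, so it is zero. Thus $\g_{n-1}$ splits, and the inductive hypothesis applies to $\g/\g_{n-1}$.

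\emph{Case $2\notin S$.} Here $E_1,E_2\in\hp$, and we show that $d\le\max(n-5,2)$. Suppose not. After passing to $\g/\g_n$ if $n\in S$, and renaming, we have $S\subset[3,n-1]$ and $d\ge\max(n-4,2)$. So $S$ contains at least two of $n-3,n-2,n-1$. It cannot contain both $n-3$ and $n-1$, by Lemma~\ref{L:deg}(d), since $2\in T$. Hence $n-2\in S$.

Let $Y\in\h$ have degree $n-2$. The equations $\<[E_2,Y],Y\>=0$ and $\<[E_1,Y],Y\>=0$ give in turn $Y\perp E_n$ and $Y\perp E_{n-1}$. So $E_{n-2}\in\h$. By Lemma~\ref{L:deg}(c),(d), $n-1\notin S$, and therefore $n-3\in S$. Choose $Y'\in\h$ of degree $n-3$, orthogonal to $E_{n-2}$. Then
\[
\<[E_2,E_{n-2}],Y'\>=-\<[E_2,Y'],E_{n-2}\>=0,
\]
so $Y'\perp E_n$. Now $\<[E_2,Y'],Y'\>=0$ gives $Y'\perp E_{n-1}$. Thus $E_{n-3},E_{n-2}\in\h$, contrary to Lemma~\ref{L:deg}(c).
\end{proof}

\begin{theorem}\label{T:m01}
If $\g$ has type $\m_{0,1}(n)$, then $d\le n-4$.
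\end{theorem}

\begin{proof}
Here $n\ge7$ is odd and $z_n=0$. If $n\notin S$, then $d\le(n-1)/2\le n-4$ by \eqref{E:count}. If $n\in S$, then $d$ is odd by Lemma~\ref{L:deg}(e), and $d\le n-3$ by Theorem~\ref{T:c2}.
\end{proof}

\begin{theorem}\label{T:rest}
If $\g$ has type $\V_n$, $\m_{0,2}(n)$ or $\m_{0,3}(n)$, then $d\le n/2$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:pencil} covers $\m_{0,3}(n)$. For the other two types, $z_n=z_{n-1}=0$. By \eqref{E:count}, we need only exclude type $\V_n$ with $n$ odd, $n\in S$ and $d=(n+1)/2$. In that case $n-2\in S$ by Lemma~\ref{L:deg}(b), so $2\notin T$ and $2\in S$ by Lemma~\ref{L:deg}(d),(c). As $n-1\notin S$, no even number greater than $2$ lies in $S$. Hence $S=\{2,3,5,\dots,n\}$, which is impossible since $a_{35}\ne0$.
\end{proof}

\section{Algebras of the types in Table \ref{Tab:2}}\label{S:exc}

The following theorem completes the proof of Theorem~\ref{T:main}. In its proof, the letters (a)--(e) refer to the parts of Lemma~\ref{L:deg}, and the nonvanishing of each $a_{ij}$ is read from Table~\ref{Tab:2}.

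\begin{theorem}\label{T:exc}
If $\g$ has type $\g_{n,\alpha}$, then $d\le n/2$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:pencil} covers the types $\g_{7,-1}$, $\g_{9,1/2}$ and $\g_{11,\alpha_1}$. We exclude these, and suppose that $d>n/2$.

\smallskip
\emph{Case 1: $n\notin S$.} By \eqref{E:count}, $z_n\ge1$, which leaves six types. For five of them $z_n=1$. Then $n-1\in S$, and equality holds in (b) with $m=n$. We will use the following consequence of (c) and (d):
\begin{equation}\label{E:rule}
\text{if } z_{n-1}=0 \text{ and } n-1,\,n-3\in S,\text{ then } 2\in S\text{ and } n-4\notin S.
\end{equation}

\emph{Type $\g_{8,0}$.} The set $S$ contains $2,4,6$ and one of $3,5$. By (a) it contains $5$, and then $4\in S$ contradicts \eqref{E:rule}.

\emph{Type $\g_{9,-1}$.} We have $3,6\in S$. By \eqref{E:rule}, $2\in S$ and $5\notin S$, contrary to (a).

\emph{Type $\g_{11,\alpha_2}$.} We have $3,8\in S$. By \eqref{E:rule}, $2\in S$ and $7\notin S$. But (a) gives $5,7\in S$.

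\emph{Type $\g_{11,-1/4}$.} The set $S$ contains $5,6$ and one of $3,8$, so it contains $8$ by (a). By \eqref{E:rule}, $2\in S$ and $7\notin S$, contrary to (a).

\emph{Type $\g_{10,-1}$.} The set $S$ contains $2,5,8,9$, one of $4,6$ and one of $3,7$. By (a), it is $\{2,5,6,7,8,9\}$ or $\{2,3,5,6,8,9\}$. In the first case (d) gives $2,4\notin T$. Then $E_2\in\h$, so $\h\subset\R E_2\oplus\g_5$ and $E_4\in\p$, a contradiction. In the second case the center of $\h$ lies in $\g_8$, since $a_{23},a_{35},a_{26}\ne0$. By Lemma~\ref{L:split}(a), $\pi_\perp(E_{10})$ is a nonzero element of $\g_8$. So $\g_8$ splits, and we get a $4$-dimensional totally geodesic subalgebra in an algebra of type $\g_{7,-1}$, contrary to Lemma~\ref{L:pencil}.

\emph{Type $\g_{10,1/2}$.} Here $S$ omits at most two of $2,\dots,9$. If $4\in S$, then (a) gives $6,2\notin S$, so $S=\{3,4,5,7,8,9\}$. If $4\notin S$, then at most one further number is omitted, and it is none of $5,7,8,9$, since $a_{23},a_{25},a_{35},a_{36}\ne0$. In either case $S$ contains $5,7,8,9$ and at least one of $2,3$. As $a_{25},a_{35},a_{45},a_{26},a_{36}\ne0$, the center of $\h$ lies in $\g_7$. As before, $\g_7$ splits. In the $6$-dimensional quotient, the degree set has at least three elements and contains $5$. It does not contain $6$, by (c), so it does not contain both $2$ and $4$. Hence it contains $3$. Now \eqref{E:rule}, with $n=6$, says both that $2\in S$ and that $2\notin S$.

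\smallskip
\emph{Case 2: $n\in S$ and $n$ is even.} The algebra $\g/\g_n$ has type $\g_{n-1,\alpha}$, or type $\m_{0,3}(9)$ when $(n,\alpha)=(10,-2)$. Since $n-1\notin S$, Case~1 and Lemma~\ref{L:pencil} give $d-1\le(n-2)/2$, a contradiction.

\smallskip
\emph{Case 3: $n\in S$ and $n$ is odd.} Now $d\ge(n+1)/2$, $n-1\notin S$ and $a_{2,n-2}\ne0$.

Suppose that $n-2\notin S$. Applying (b) with $m=n-1$ and with $m=n-2$, we find $z_{n-1},z_{n-2}\ge1$. So the type is $\g_{11,1/2}$. By (e), $\g_{10}$ splits. This gives a totally geodesic subalgebra of dimension at least $5$ in an algebra of type $\g_{9,1/2}$, contrary to Lemma~\ref{L:pencil}.

Hence $n-2\in S$. By (d) with $m=n$, we have $2\notin T$, so $2\in S$ and $3\in T$. By (d) with $m=n-2$, we have $n-5\notin S$. This is a contradiction if $n=7$, so let $n$ be $9$ or $11$. At least one of $a_{2,n-3}$ and $a_{3,n-3}$ is nonzero, so $n-3\notin S$, by (a) or by (d) respectively. If $n=11$ and $\alpha\ne-2$, then (a) also gives $4\notin S$. Thus, unless the type is $\g_{11,-2}$, we have $S=\{2,3,5,\dots,n\}$, which is impossible since $a_{35}\ne0$.

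For type $\g_{11,-2}$, the set $S$ contains at least six of $2,3,4,5,7,9,11$, and no other numbers. Since $a_{35},a_{37}\ne0$, we get $S=\{2,4,5,7,9,11\}$ and $|T|=4$. By (d) with $m=11$ and $m=9$, none of $2,4,5,6,7,9$ lies in $T$. Nor does $11$, as $E_{11}\in\h$. So $T\subset\{3,8,10\}$, a contradiction.
\end{proof}

\section{Subalgebras of small codimension}\label{S:codim}

The proof of Theorem~\ref{T:codim}(a) does not use the classification. It starts from a property of totally geodesic subalgebras of all nilpotent algebras.

\begin{lemma}\label{L:module}
Let $\h$ be a totally geodesic subalgebra of a nilpotent Lie algebra $\g$. If $X\in\hp$, $Y\in\h$ and $Q=\pi_\perp[X,Y]$, then $[Q,\h]\subset\hp$.
\end{lemma}

\begin{proof}
For $X\in\hp$, let $\phi(X)$ be the skew-symmetric operator $\pi\circ\ad(X)$ on $\h$. Let $H\subset G$ be the simply connected groups of $\h\subset\g$. The right-invariant vector field determined by $X$ is a Killing field of $G$. As $H$ is totally geodesic, its component tangent to $H$ is a Killing field of $H$. In the left trivialisation this component is $h\mapsto\pi(\Ad(h^{-1})X)$. It vanishes at the identity, where its linear part is $\phi(X)$. By Theorem~\ref{T:WW} its flow consists of automorphisms, so $\phi(X)$ is a derivation of $\h$.

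Put $D_Y=\phi(\pi_\perp[X,Y])$. For $Y,Z\in\h$, the $\h$-component of the Jacobi identity reads
\[
\phi(X)[Y,Z]=[\phi(X)Y,Z]+[Y,\phi(X)Z]+D_YZ-D_ZY .
\]
So $D_YZ=D_ZY$. The trilinear form $\<D_YZ,Z'\>$ is thus symmetric in $Y,Z$ and skew-symmetric in $Z,Z'$, and hence is zero.
\end{proof}

We also need a classical fact from two-point interpolation, going back to P\'olya \cite{Po}.

\begin{lemma}\label{L:polya}
Let $p$ be a nonzero real polynomial of degree $D$. For $x=0,1$, let $r_x$ be the number of $i\ge0$ with $p^{(i)}(x)\ne0$. Then $r_0+r_1\ge D+2$.
\end{lemma}

\begin{proof}
For $0\le i\le D$, suppose that $p^{(i)}$ has $\nu_i$ distinct zeros in $[0,1]$, of which $e_i$ are endpoints. Then $\nu_0\ge e_0$, and $\nu_{i+1}\ge\nu_i-1+e_{i+1}$ by Rolle's theorem. As $\nu_D=0$, we get $\sum e_i\le D$. Finally, $r_0+r_1=2(D+1)-\sum e_i$.
\end{proof}

\begin{theorem}\label{T:key}
Let $\g$ be a regular filiform algebra, and let $\h$ be a totally geodesic subalgebra of codimension $c$, with $\dim(\h)\ge2$ and $X_n\notin\h$. Then $[\g_3,\g_{7c}]=0$.
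\end{theorem}

\begin{proof}
By Lemma~\ref{L:g2}, $\h\subset\g_2$. We use the notation of Section~\ref{S:prel}, and put $N=\ad(X_1)$ and $s=\min S$.

\smallskip
\emph{Step 1: an element of $\p$ of low degree.} The operator $A=\pi\circ\ad(E_1)$ on $\h$ is skew-symmetric, and $\pi_\perp[E_1,Y]=[E_1,Y]-AY$ lies in $\g_s$ for all $Y\in\h$. Suppose that it always lies in $\g_{s+2}$. Then the map $\h\to\g_s/\g_{s+2}$ intertwines $A$ with $\ad(E_1)$. On its image, $\ad(E_1)$ is both semisimple and nilpotent, hence zero. This is false for an element of degree $s$.

So by Lemma~\ref{L:module} there is $Q\in\p$, of degree $j\in\{s,s+1\}$, with $[Q,\h]\subset\p$. Let $\gamma$ be the codimension of $\h\cap\g_j$ in $\g_j$. Since $S$ omits $n$ and $1,\dots,s-1$, we have
\begin{equation}\label{E:gamma}
1\le\gamma\le c-j+2 .
\end{equation}

\emph{Step 2: the center of $\g_j$ is large.} The nonzero vectors $Q_i=N^iQ$, $i\ge0$, form a basis of $\g_j$. Let $K$ be the largest integer such that $[Q_{K-i},Q_i]\ne0$ for some $i$, and put $K=-1$ if $\g_j$ is abelian. Set $l=j+K+1$. Then $[\g_j,\g_l]=0$, and $l\le n$ by regularity. Let $g$ be the number of integers in $[j,l-1]$ that are not in $S$. We claim that
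\begin{equation}\label{E:K}
K+3\le4g+2\gamma .
\end{equation}
This is clear if $K=-1$. Otherwise, $N$ annihilates $[Q_{K-i},Q_i]$, so $[Q_{K-i},Q_i]=b_iX_n$ with $b_{K-i}=-b_i$. Let $p(t)=\sum_{i=0}^K\binom Ki b_it^i$, and let $D,r_0,r_1$ be as in Lemma~\ref{L:polya}.

If $b_i\ne0$, then the bracket of elements of degrees $j+i$ and $j+K-i$ is a nonzero multiple of $X_n\notin\h$. So one of these degrees is not in $S$. Hence $r_0\le2g$.

Next, the Leibniz rule gives
\[
N^{K-i}[Q,Q_i]=\sum_{r}\binom{K-i}{r}b_{i+r}X_n=\frac{(K-i)!}{K!}\,p^{(i)}(1)X_n .
\]
So if $p^{(i)}(1)\ne0$ and $Y\in\h$ has degree $j+i$, then $[Q,Y]$ has degree $n-K+i$. These vectors lie in $\p\cap\g_j$, whose dimension is at most $\gamma$. Hence $r_1\le g+\gamma$.

Finally, $b_i=0$ unless $K-D\le i\le D$, so $r_0\le2D-K+1$. Lemma~\ref{L:polya} gives $r_0+r_1\ge D+2$, and therefore $r_1\ge K-D+1$. Adding the last two inequalities, we get $K+3\le r_0+2r_1$, which proves \eqref{E:K}.

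If $j\le3$, we are done, since $l\le j+6\gamma-2\le7c$. Assume from now on that $j\ge4$.

\smallskip
\emph{Step 3: the action of $\g_3$ on $\g_l$.} Let $m=\dim(\g_l)$. For $3\le i\le j$, let $w_i$ be the largest integer $w\le m$ such that $[\g_i,\g_e]\subset\g_{e+w}$ for all $e\ge l$. Then $1\le w_3\le\dots\le w_j=m$.

Let $Z$ have degree $i$, where $3\le i<j$, and suppose that $w=w_i<m$. Define $\lambda(e)$, for $l\le e\le n-w$, by
\[
[Z,X_e]\equiv\lambda(e)X_{e+w}\pmod{\g_{e+w+1}}.
\]
Since $\ad(NZ)=[N,\ad(Z)]$, the element $NZ$ raises degrees in $\g_l$ by at least $w+1$, and the corresponding coefficient is $\lambda(e)-\lambda(e+1)$. This has three consequences. First, $\lambda$ is not identically zero, because the vectors $N^rZ$ span $\g_i$. Second, the differences of $\lambda$ of order $j-i$ vanish, because $N^{j-i}Z\in\g_j$. So $\lambda$ is a polynomial of degree less than $j-i$, and has at most $j-i-1$ zeros. Third, $\lambda$ is constant if $w_{i+1}>w_i+1$.

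We deduce that
\begin{equation}\label{E:double}
w_{i+1}\le2w_i\qquad(3\le i<j).
\end{equation}
We may assume that $w_{i+1}>w_i+1$. Let $z$ and $z'$ be the operators induced by $X_i$ and $X_{i-1}$ on $\g_l/\g_{l+w_{i+1}}$. The ideal $\g_{i+1}$ acts trivially on this space, so $[N,z]=[z',z]=0$, while $[N,z']=z$. As $N$ has a single Jordan block there, $z=f(N)$ for a polynomial $f$. Since $\lambda$ is a nonzero constant, $f$ vanishes at $0$ to order exactly $w_i$. Now $0=[z',f(N)]=-f'(N)f(N)$, so $2w_i-1\ge w_{i+1}$. This proves \eqref{E:double}.

\smallskip
\emph{Step 4: the inner product on $\g_l$.} Suppose that $Z$ has degree $i$, where $3\le i<j$, and that $\<[Z,Y],Y\>=0$ for all $Y$ in a subspace $L$ of codimension at most $k$ in $\g_l$. We claim that
\begin{equation}\label{E:min}
\min(w_i,m-w_i)\le k+j-i-1 .
\end{equation}
We may assume that $w_i<m$. Let $W$ be the ideal $\g_e$ of dimension $\min(m,2w_i)$, and let $z=\ad(Z)|_W$. Then $z^2=0$, and by Step~3 the rank of $z$ is at least $\min(w_i,m-w_i)-(j-i-1)$. For nonzero $Y\in W$ orthogonal to $\ker(z)$,
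\[
\<z(Y+zY),Y+zY\>=\|zY\|^2>0 .
\]
So the vectors $Y+zY$ fill out a subspace that meets $L$ trivially and whose dimension is the rank of $z$. This proves \eqref{E:min}.

Let $\kappa=\gamma-g$, which is the codimension of $\h\cap\g_l$ in $\g_l$. For $i\le j-2$ we have $i<s$, so $E_i\in\hp$. Taking $Z=E_i$ and $L=\h\cap\g_l$ gives
\begin{equation}\label{E:low}
\min(w_i,m-w_i)\le\kappa+j-4\qquad(3\le i\le j-2).
\end{equation}
Next take $Z=[E_1,E_{j-2}]$, which has degree $j-1$. Let $L$ consist of the $Y\in\h\cap\g_l$ with $[E_1,Y],[E_{j-2},Y]\in\h$. Its codimension in $\g_l$ is at most $3\kappa$. For $Y\in L$, the Jacobi identity and \eqref{E:tg} give
\[
\<[Z,Y],Y\>=-\<[E_1,Y],[E_{j-2},Y]\>+\<[E_{j-2},Y],[E_1,Y]\>=0 .
\]
As $m\le2w_{j-1}$ by \eqref{E:double}, we conclude from \eqref{E:min} that $m-w_{j-1}\le3\kappa$.

It follows that
\begin{equation}\label{E:w3}
m-w_3\le5\kappa+3(j-4).
\end{equation}
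Indeed, put $B=3\kappa+j-4$. If $m-w_3\le B$, there is nothing to prove. Otherwise take the largest $i$ with $m-w_i>B$. Then $i\le j-2$, so $w_i\le\kappa+j-4$ by \eqref{E:low}. Hence $m\le w_{i+1}+B\le2w_i+B\le5\kappa+3(j-4)$.

By the definition of $w_3$, we have $[\g_3,\g_{l+m-w_3}]\subset\g_{n+1}=0$. By \eqref{E:K}, \eqref{E:w3} and \eqref{E:gamma},
\[
l+m-w_3\le4g+2\gamma+5\kappa+4j-14\le7(\gamma+j-2)\le7c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:codim}{\rm(a)}]
We may assume that $7c\le n$, since otherwise all the claims are trivial. So $\dim(\h)\ge6n/7\ge6$.

Let $\g$ be regular. If $X_n\notin\h$, Theorem~\ref{T:key} applies. If $X_n\in\h$, then $X_{n-1}\notin\h$ by Lemma~\ref{L:deg}(c), and Theorem~\ref{T:key} applies to $\g/\g_n$. This gives $[\g_3,\g_{7c}]\subset\g_n\subset\h$.

Let $\g$ be irregular. If $X_n\notin\h$, then for $2\le i\le n/2$, the subalgebra $\h$ cannot have elements of both degrees $i$ and $n+1-i$, and so $\dim(\h)\le n/2$. Hence $X_n\in\h$, and we apply the regular case to $\g/\g_n$.

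Finally, with $N=\ad(X_1)$, the Leibniz rule gives $N^{14c-7}[\g_3,\g_3]\subset[\g_3,\g_{7c}]$. So $N^{14c-5}$ annihilates $[\g_3,\g_3]$, whose dimension is therefore at most $14c-5$.
\end{proof}

\begin{remark}\label{R:sharp}
The algebra $\V_n$ has a totally geodesic subalgebra of codimension $\lceil n/2\rceil$, and $[\g_3,\g_{n-4}]=\g_{n-1}$. So the constant $7$ in Theorem~\ref{T:codim}(a) cannot be lowered below $2$. In the algebras of Theorem~\ref{T:five} we have $c=5$ and $[\g_2,\g_k]=\g_{k+2}$ for $k\ge3$. So $\g_3$ cannot be replaced by $\g_2$ in part (a), whatever the constant. In $\m_2(n)$ we have $[\g_3,\g_3]=0$, but the least codimension is $\lceil n/2\rceil$ by \cite{CHN2}. So $\g_2$ cannot be replaced by $\g_3$ in part (b).
\end{remark}

\end{document}
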